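\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Prim}{\operatorname{Prim}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\I}{\mathcal I}
\newcommand{\Ot}{\mathcal O_2}
\newcommand{\K}{\mathbb K}
\newcommand{\Hil}{\mathcal H}
\newcommand{\gen}[1]{\langle #1\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremintro}{Theorem}
\renewcommand{\thetheoremintro}{\Alph{theoremintro}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Kirchberg's $\mathcal O_2$-stable classification via scaling elements}
\author{Claude}
\date{Autonomous unpublished manuscript}
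\subjclass[2020]{46L05, 46L35}
\keywords{$\mathcal O_2$-stability, classification, ideal lattice, scaling element}

\begin{abstract}
I give a short proof of Kirchberg's strong classification of separable, nuclear,
$\Ot$-stable $C^\ast$-algebras by their ideal lattices, and of the underlying
classification of nuclear $\ast$-homomorphisms. The $\ast$-homomorphisms are found by
cutting down a fixed Hilbert space representation by a projection which comes from a
scaling element. The proof needs no selection theorem, quasidiagonality, crossed
products or $K$-theory.
\end{abstract}

\maketitle

\section{Introduction}

Tensoring a $C^\ast$-algebra with the Cuntz algebra $\Ot$ destroys its $K$-theory and
its traces, but leaves its ideal lattice unchanged. Kirchberg discovered that for
separable, nuclear $C^\ast$-algebras nothing else survives: the ideal lattice of $A$
determines $A\otimes\Ot\otimes\K$. He outlined a proof in \cite{Kir00}. The hard part
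is to produce a $\ast$-homomorphism with a prescribed effect on ideals. Already for
the codomain $\Ot$ this is his embedding theorem for separable, exact
$C^\ast$-algebras, see \cite{KP00}.

The first complete published proof of the classification is due to Gabe \cite{Gab20}.
It realises a map of ideal lattices by a completely positive map, using Michael's
selection theorem and a structure theorem of Kirchberg and R{\o}rdam
\cite[Theorem 6.11]{KR05}. This map is dilated and turned into an approximate
$\ast$-homomorphism on the suspension of $A$. As in \cite{KP00}, one then gets from the
suspension back to $A$ through a crossed product by $\mathbb Z$. In
\cite[Theorem 14.1]{Gab24} Gabe replaced the first step by a construction of Bosa,
Gabe, Sims and White \cite{BGSW22}, which combines finite approximations of the ideal
lattice with Voiculescu's theorem that cones are quasidiagonal \cite{Voi91}. The rest
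of the argument stayed the same. These are the simplest earlier proofs that I know.

The purpose of this paper is to show that one can work on $A$ itself from beginning to
end, and that the proof then takes a few pages.

\subsection{The main results}
Let $\I(A)$ be the lattice of closed, two-sided ideals of $A$. A \emph{$Cu$-morphism}
$\I(A)\to\I(B)$ is a map preserving suprema and compact containment, see Definition
\ref{d:Cu}. A $\ast$-homomorphism $\phi\colon A\to B$ gives the $Cu$-morphism
$\I(\phi)$ which sends $I$ to the ideal generated by $\phi(I)$. In the first theorem
$\I(B\otimes\Ot\otimes\K)$ is identified with $\I(B)$, and unitaries are taken in the
multiplier algebra.

\begin{theoremintro}\label{t:A}
Let $A$ be a separable, exact $C^\ast$-algebra and let $B$ be any $C^\ast$-algebra.
Then $\phi\mapsto\I(\phi)$ induces a bijection from the approximate unitary
equivalence classes of nuclear $\ast$-homomorphisms $A\to B\otimes\Ot\otimes\K$ onto
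the $Cu$-morphisms $\I(A)\to\I(B)$.
\end{theoremintro}

If $B$ is nuclear then so is every $\ast$-homomorphism into $B\otimes\Ot\otimes\K$, so
this contains the first main theorem of \cite{Gab20}. Kirchberg's classification
follows.

\begin{theoremintro}\label{t:B}
Let $A\cong A\otimes\Ot$ and $B\cong B\otimes\Ot$ be separable, nuclear
$C^\ast$-algebras, both stable or both unital.
\begin{itemize}
\item[$(a)$] Every order isomorphism $\I(A)\to\I(B)$ has the form $I\mapsto\phi(I)$ for
an isomorphism $\phi\colon A\to B$.
\item[$(b)$] Every homeomorphism $\Prim A\to\Prim B$ has the form $P\mapsto\phi(P)$ for
an isomorphism $\phi\colon A\to B$.
\end{itemize}
\end{theoremintro}

What is new is the proof of existence, and it rests on two observations. First, the
representation one starts from need not realise the given $Cu$-morphism. A direct sum
of Hilbert space representations of quotients of $A$ will do, because the ideal data
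can be carried by a quasicentral approximate unit instead. Second, the comparison
result which proves uniqueness also turns this approximate unit into a projection
commuting with the representation. The first observation takes the place of the
selection and structure theorems. The second takes the place of cones, suspensions and
the crossed product.

The projection is given by the scaling element formula of Blackadar and Cuntz
\cite{BC82}. Pasnicu and R{\o}rdam used that formula to show that compact ideals in
separable, purely infinite $C^\ast$-algebras are generated by projections
\cite[Proposition 2.7]{PR07}. Their argument is essentially the case $A=\mathbb C$ of
the one given here, which runs it in a relative commutant. The idea of treating
finitely many ideals at a time, with one direct summand for each of the resulting
quotients, is taken from \cite{BGSW22}.

\subsection*{Outline of the paper}
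Section \ref{s:basics} lists the textbook results which are quoted, and proves two
elementary lemmas. No result of \cite{Gab20}, \cite{Gab24} or \cite{BGSW22} is
assumed.

Section \ref{s:unique} contains the comparison result and the uniqueness theorem. The
first is a condensed form of the Hahn--Banach argument of Kirchberg and R{\o}rdam
\cite[Lemma 7.18]{KR02}, \cite[Proposition 4.2]{KR05}, as adapted in
\cite[Theorem 3.3]{Gab20}. The second follows by the classical mutual absorption
trick, as in \cite{KP00}, which gives a formula for the unitary. The theory of
$\Ot$-stable maps into general codomains developed in \cite{Gab20} is not needed, and
I do not reprove it.

Section \ref{s:descent} passes from a sequence algebra to the algebra itself by the
reindexing method of \cite[Proposition 1.3.7]{Phi00} and \cite[Theorem 4.3]{Gab20}.

Section \ref{s:exist} proves the existence theorem and deduces Theorems \ref{t:A} and
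\ref{t:B}.

\section{Basic tools}\label{s:basics}

Ideals are closed and two-sided, $\otimes$ is the minimal tensor product, and
$A^\dagger$ is $A$ with a new unit adjoined, even if $A$ is unital. A \emph{Cuntz pair}
is a pair of isometries with $s_1s_1^\ast+s_2s_2^\ast=1$. The isometries $s_2^ks_1$,
$k\geq0$, then have mutually orthogonal ranges.

A completely positive (c.p.) map is \emph{nuclear} if it can be approximated in the
point-norm topology by compositions of c.p.~maps into and out of matrix algebras.
Nuclearity is preserved by sums, point-norm limits and composition with c.p.~maps. A
nuclear map with values in an ideal is nuclear as a map into that ideal, as one sees
by compressing with an approximate unit.

\subsection{Quoted results}
Beyond elementary $C^\ast$-algebra theory, the proofs of Theorems \ref{t:A} and
\ref{t:B} use the following facts. Each of them is also used, in some form, in
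\cite{Gab20}.

\begin{itemize}
\item[(F1)] A faithful representation $A\to\mathbb B(\Hil)$ of an exact
$C^\ast$-algebra is nuclear \cite[Theorem 3.9.1]{BO08}.
\item[(F2)] If $A$ is exact and $C$ is any $C^\ast$-algebra, then each ideal of
$A\otimes C$ is the closed span of the ideals $I\otimes L$ which it contains, where
$I\in\I(A)$ and $L\in\I(C)$ \cite[Corollary 9.4.6]{BO08}.
\item[(F3)] If $\rho\colon A\to Q$ is nuclear and $\pi$ is a representation of $Q$,
then $a\otimes c\mapsto\pi(\rho(a))c$ extends to a c.p.~map on $A\otimes\pi(Q)'$
\cite[Lemma 3.6.10]{BO08}.
\item[(F4)] A positive functional which vanishes on the kernel of a representation
$\Theta$ is a weak$^\ast$ limit of finite sums of vector functionals
$(\Theta(-)\eta\mid\eta)$ \cite[Section 3.4]{Dix77}.
\item[(F5)] An ideal of a $C^\ast$-algebra $Q$ has an approximate unit of positive
contractions which asymptotically commutes with every element of $Q$ \cite{Arv77}.
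\item[(F6)] $\Ot\cong\bigotimes_{n=1}^\infty\Ot$ \cite[Section 5.2]{Ror02}. In
particular, $\Ot$ contains an asymptotically central sequence of Cuntz
pairs.\footnote{This goes back to Elliott's theorem $\Ot\otimes\Ot\cong\Ot$ and does
not depend on the embedding theorem.}
\item[(F7)] Let $\phi\colon A\to B$ and $\psi\colon B\to A$ be $\ast$-homomorphisms of
separable $C^\ast$-algebras. If both compositions are approximately unitarily
equivalent to the identity maps, then $\phi$ is approximately unitarily equivalent to
an isomorphism \cite[Corollary 2.3.4]{Ror02}.
\end{itemize}

\subsection{Ideal lattices}

\begin{definition}\label{d:Cu}
Let $I,J\in\I(A)$. Write $I\Subset J$, and say that $I$ is \emph{compactly contained}
in $J$, if every upwards directed family $(I_\lambda)$ of ideals with
$J\subseteq\overline{\bigcup I_\lambda}$ has a member which contains $I$. A
\emph{$Cu$-morphism} $\I(A)\to\I(B)$ is a map which preserves $\Subset$ and arbitrary
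suprema.\footnote{This includes the empty supremum $0$. Every supremum is an increasing
supremum of finite sums, so the definition agrees with the one in \cite{Gab20}.}
\end{definition}

Both conditions refer only to the order, so order isomorphisms are $Cu$-morphisms.

\begin{lemma}\label{l:basic}
Let $A$ be a $C^\ast$-algebra.
\begin{itemize}
\item[$(i)$] If $a\in A$, $g\in I\in\I(A)$ and $ga=a$, then $\overline{AaA}\Subset I$.
\item[$(ii)$] If $A$ is separable, there are $a_i,g_i\in A_+$, $i\in\mathbb N$, with
$g_ia_i=a_i$, such that $\{a_i: g_i\in I\}$ is a dense subset of $I_+$ for every
$I\in\I(A)$.
\item[$(iii)$] For a $\ast$-homomorphism $\phi\colon A\to B$, the map $\I(\phi)$ is a
$Cu$-morphism. It is functorial in $\phi$, and depends only on the approximate unitary
equivalence class of $\phi$.
\end{itemize}
\end{lemma}
\begin{proof}
$(i)$: If $I\subseteq\overline{\bigcup I_\lambda}$, then $\|g+I_\lambda\|<1$ for some
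$\lambda$, and $ga=a$ forces $a\in I_\lambda$.

$(ii)$: For rational $q>0$ let $h_q\geq0$ be a continuous function which is $0$ on
$[0,q]$ and $1$ on $[2q,\infty)$. Enumerate the pairs $((d-2q)_+,h_q(d))$, where $d$
runs through a countable dense subset of $A_+$. If $b\in I_+$ and $\|b-d\|<q$, then
$\|d+I\|<q$, so $h_q(d)\in I$. Moreover $\|b-(d-2q)_+\|<3q$.

$(iii)$: We have $\I(\phi)(I)\subseteq J$ exactly when $I\subseteq\phi^{-1}(J)$. This
gives all the claims except preservation of $\Subset$. Let $I'\Subset I$, and let
$(J_\lambda)$ be upwards directed with $\phi(I)\subseteq\overline{\bigcup J_\lambda}$.
For $a\in I_+$ and $\epsilon>0$ there is a $\lambda$ with
$\|\phi(a)+J_\lambda\|<\epsilon$, and then $(a-\epsilon)_+\in\phi^{-1}(J_\lambda)$.
Hence $I\subseteq\overline{\bigcup\phi^{-1}(J_\lambda)}$, so
$\phi(I')\subseteq J_\lambda$ for some $\lambda$.
\end{proof}

\subsection{The sequence algebra}

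\begin{notation}\label{n:TM}
Given a $C^\ast$-algebra $B$ and a separable, infinite dimensional Hilbert space
$\Hil$, put
\[
T=B\otimes\Ot\otimes\K(\Hil),\qquad M=B^\dagger\otimes\Ot\otimes\mathbb B(\Hil).
\]
Then $T$ is an ideal in the unital $C^\ast$-algebra $M$. For unit vectors $\xi,\eta$
let $\theta_{\xi,\eta}$ be the rank one partial isometry taking $\eta$ to $\xi$. Fix a
unit vector $\zeta\in\Hil$ and regard $B$ as a subalgebra of $T$ via
$b\mapsto b\otimes1\otimes\theta_{\zeta,\zeta}$. An ideal $J$ of $B$ generates the ideal
$\hat J=J\otimes\Ot\otimes\K(\Hil)$ of $T$. As $\Ot\otimes\K$ is simple and nuclear,
(F2) shows that $J\mapsto\hat J$ is an order isomorphism $\I(B)\to\I(T)$. For
$\Phi\colon\I(A)\to\I(B)$ let $\hat\Phi\colon\I(A)\to\I(T)$ be the corresponding map.

Write $Q_\infty=\ell^\infty(Q)/c_0(Q)$, which contains $Q$ as the constant sequences.
For $X\subseteq M_\infty$ let $\gen X$ be \emph{the ideal of $M_\infty$ generated by
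$X$}.
\end{notation}

For $J\in\I(B)$ we have $\hat J\subseteq\gen J\subseteq\hat J_\infty$, and hence
\begin{equation}\label{eq:cap}
\gen J\cap T=\hat J.
\end{equation}
Part $(ii)$ below is a special case of \cite[Proposition 6.5]{Gab20}.

\begin{lemma}\label{l:seq}
The following hold.
\begin{itemize}
\item[$(i)$] Every separable $C^\ast$-subalgebra of $M_\infty$ commutes with some Cuntz
pair in $M_\infty$.
\item[$(ii)$] If $J\Subset J'$ in $\I(B)$, then $\hat J_\infty\subseteq\gen{J'}$.
\end{itemize}
\end{lemma}
\begin{proof}
$(i)$: Lift a dense sequence $(x_j)$ in the subalgebra to sequences $(x_{j,n})_n$ in
$M$. By (F6) there is, for each $n$, a Cuntz pair in $1\otimes\Ot\otimes1$ which
commutes up to $1/n$ with $x_{1,n},\dots,x_{n,n}$. These pairs define the required
pair.

$(ii)$: The ideal $J'$ is generated by the elements $(b-\epsilon)_+$ with $b\in J'_+$
and $\epsilon>0$. So $J$ lies in the ideal generated by finitely many of them, say
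$c_1,\dots,c_m$. Functional calculus gives $g_j\in J'$ with $g_jc_j^{1/2}=c_j^{1/2}$.
Put $c=\sum_jc_j$.

Let $y\in\hat J_\infty$ be positive, with a bounded positive lift $(y_n)$. As $y_n$
lies in the ideal of $T$ generated by $c$, it is within $1/n$ of a finite sum
$\sum_kd_{k,n}^\ast cd_{k,n}$ with $d_{k,n}\in T$. Choose isometries
$t_k\in1\otimes\Ot\otimes1$ with orthogonal ranges. They commute with $B$, so the
elements $z_{j,n}=c_j^{1/2}\sum_kt_kd_{k,n}$ satisfy
$\|y_n-\sum_jz_{j,n}^\ast z_{j,n}\|\leq1/n$. In particular each $(z_{j,n})_n$ is bounded
and defines $z_j\in M_\infty$. Then
$y=\sum_jz_j^\ast z_j=\sum_jz_j^\ast g_jz_j\in\gen{J'}$.
\end{proof}

\section{Uniqueness via comparison of ideals}\label{s:unique}

\subsection{Comparison}
The next result is applied twice: with $e=f=1$ for uniqueness, and with $\sigma=\tau$
for existence.

\begin{proposition}\label{p:compare}
Let $A$ be separable, unital and exact, and let $\sigma,\tau\colon A\to M_\infty$ be
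unital, nuclear $\ast$-homomorphisms. Let $e\in M_\infty\cap\tau(A)'$ and
$f\in M_\infty\cap\sigma(A)'$ be positive contractions such that $ef=f$ and
\[
e\tau(I)\subseteq\gen{f\sigma(I)},\qquad I\in\I(A).
\]
Then there is $v\in M_\infty$ with $v^\ast v=e$, $ev=v$, and $\sigma(a)v=v\tau(a)$ for
all $a\in A$.
\end{proposition}
\begin{proof}
The c.p.~map $\rho=e\tau(-)$ is nuclear. We first show that it is a point-norm limit
of maps
\begin{equation}\label{eq:cone}
a\mapsto\sum_{k=1}^md_k^\ast f\sigma(a)fd_k,\qquad m\in\mathbb N,\ d_k\in M_\infty.
\end{equation}
These maps form a convex set. By the Hahn--Banach theorem it is enough, given finitely
many $b_j\in A$ and $\mu_j\in(M_\infty)^\ast$, to find a map $\kappa$ of this form with
all $\mu_j(\kappa(b_j))$ arbitrarily close to $\mu_j(\rho(b_j))$.

Write each $\mu_j$ as a linear combination of positive functionals, and let
$(\pi,\mathcal K,\xi)$ be the GNS representation of the sum of all of these. Then
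$\mu_j=(\pi(-)c_j\xi\mid\xi)$ for some $c_j\in C:=\pi(M_\infty)'$. The subspace
$\mathcal K_0=\overline{\pi(f)\mathcal K}$ is invariant under $\pi(\sigma(A))$ and $C$.
By (F3) there are a representation $\Theta$ and a positive functional $\gamma$ of
$A\otimes C$ given by
\[
\Theta(a\otimes c)=\pi(\sigma(a))c|_{\mathcal K_0},\qquad
\gamma(a\otimes c)=(\pi(\rho(a))c\xi\mid\xi).
\]
Suppose that $I\otimes L\subseteq\ker\Theta$ for ideals $I$ and $L$. The set
$\{y\in M_\infty:\pi(y)L=0\}$ is an ideal, since $L\subseteq\pi(M_\infty)'$. It contains
$f\sigma(I)$ and hence $\rho(I)$, so $\gamma(I\otimes L)=0$. By (F2), $\gamma$ vanishes
on $\ker\Theta$.

By (F4), $\gamma$ is a weak$^\ast$ limit of finite sums of vector functionals of
$\Theta$. The vectors may be taken from the dense subspace $\pi(fM_\infty)\xi$ of
$\mathcal K_0$. For $\eta=\pi(fd)\xi$ we have
\[
(\Theta(b_j\otimes c_j)\eta\mid\eta)=\mu_j(d^\ast f\sigma(b_j)fd),
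\]
while $\gamma(b_j\otimes c_j)=\mu_j(\rho(b_j))$. This gives the desired approximation.

By Lemma \ref{l:seq}$(i)$ there are isometries $t_k$ with orthogonal ranges which
commute with $f$ and $\sigma(A)$. So the map \eqref{eq:cone} equals $r^\ast\sigma(-)r$,
where $r=f\sum_kt_kd_k$ satisfies $er=r$. Let now $b_1=1,b_2,b_3,\dots$ be dense in
$A$. We obtain $r_m\in M_\infty$ with
\[
\|er_m-r_m\|<1/m,\qquad\|r_m^\ast\sigma(b_j)r_m-\rho(b_j)\|<1/m,\qquad j\leq m.
\]
Taking $j=1$ shows that $\|r_m\|<2$. Fix lifts of $e$, $\sigma(b_j)$ and $\rho(b_j)$,
and lifts $(r_{m,n})_n$ of $r_m$ bounded by $2$. Choose $n_1<n_2<\dots$ such that the
inequalities for $r_m$ hold in every coordinate $n\geq n_m$, and put $v_n=r_{m,n}$ for
$n_m\leq n<n_{m+1}$. The resulting $v\in M_\infty$ satisfies $ev=v$ and
$v^\ast\sigma(a)v=e\tau(a)$ for all $a\in A$. In particular $v^\ast v=e$. Finally,
\[
(\sigma(a)v-v\tau(a))^\ast(\sigma(a)v-v\tau(a))=0,
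\]
since each of the four products in the expansion equals $e\tau(a^\ast a)$.
\end{proof}

\subsection{Unitary equivalence}

\begin{theorem}\label{t:unique}
Let $A$ be separable and exact, and let $\phi,\psi\colon A\to T_\infty$ be nuclear
$\ast$-homomorphisms with $\gen{\phi(I)}=\gen{\psi(I)}$ for all $I\in\I(A)$. Then
$\psi=\Ad u\circ\phi$ for a unitary $u\in M_\infty$.
\end{theorem}
\begin{proof}
Let $\sigma,\tau\colon A^\dagger\to M_\infty$ be the unital extensions of $\phi,\psi$.
They are nuclear.\footnote{If $(u_\lambda)$ is an approximate unit of $A$ and $\chi$ is
the character of $A^\dagger$ with kernel $A$, then $\sigma$ is the limit of the nuclear
maps $x\mapsto\phi(u_\lambda xu_\lambda)+\chi(x)(1-\phi(u_\lambda^2))$.} An ideal $I$ of
$A^\dagger$ which is not contained in $A$ contains $1-a$ for some $a\in A$. Lift
$\phi(a)$ to $(x_n)$ in $T$. If $S$ is a unilateral shift on $\Hil$, then
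$\|x(1\otimes1\otimes S^k)\|\to0$ for each $x\in T$, so there are isometries $y_n\in M$
with $\|x_ny_n\|<1/n$. They define $y\in M_\infty$ with $y^\ast\sigma(1-a)y=1$. Thus
$\gen{\sigma(I)}=M_\infty$, and the same holds for $\tau$. It follows that
$\gen{\sigma(I)}=\gen{\tau(I)}$ for every ideal $I$ of $A^\dagger$.

Proposition \ref{p:compare} with $e=f=1$ gives an isometry $v$ with
$\sigma(-)v=v\tau(-)$. Let $s_1,s_2$ be a Cuntz pair commuting with $\tau(A^\dagger)$.
Then
\begin{equation}\label{eq:t}
t_1=1-vv^\ast+vs_1v^\ast,\qquad t_2=vs_2
\end{equation}
is a Cuntz pair with $\sigma(-)t_1=t_1\sigma(-)$ and $\sigma(-)t_2=t_2\tau(-)$. By
symmetry there is a Cuntz pair $t_1',t_2'$ with $\tau(-)t_1'=t_1'\tau(-)$ and
$\tau(-)t_2'=t_2'\sigma(-)$. The unitary $u=t_2't_1^\ast+t_1't_2^\ast$ satisfies
$u\sigma(-)=\tau(-)u$.
\end{proof}

\section{From sequences of maps to $\ast$-homomorphisms}\label{s:descent}

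Recall that every unitary in $M_\infty$ lifts to a sequence of unitaries in $M$.

\begin{proposition}\label{p:descent}
Let $A$ be separable and exact, and let $\Phi\colon\I(A)\to\I(B)$ be a map. Let
$\psi_n\colon A\to T$ be nuclear contractions which induce a nuclear
$\ast$-homomorphism $\psi\colon A\to T_\infty$ such that
\[
\gen{\psi(I)}=\gen{\Phi(I)},\qquad I\in\I(A).
\]
Then there is a nuclear $\ast$-homomorphism $\phi\colon A\to T$ with
$\I(\phi)=\hat\Phi$.
\end{proposition}
\begin{proof}
A sequence $\mathbf n=(n_k)$ of positive integers tending to infinity gives a unital
endomorphism $\mathbf n^\ast$ of $M_\infty$, induced by $(x_n)_n\mapsto(x_{n_k})_k$. It
fixes $M$ pointwise. Applying it to the hypothesis gives
\begin{equation}\label{eq:reindex}
\gen{\mathbf n^\ast(\psi(I))}=\gen{\mathbf n^\ast(\Phi(I))}=\gen{\Phi(I)}.
\end{equation}
By Theorem \ref{t:unique}, all the maps $\mathbf n^\ast\circ\psi$ are unitarily
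equivalent.

Let $(b_j)$ be dense in the unit ball of $A$. On the linear contractions $A\to T$, the
metric $\delta(\alpha,\beta)=\sum_j2^{-j}\|\alpha(b_j)-\beta(b_j)\|$ is complete,
induces the point-norm topology, and is invariant under conjugation by unitaries in
$M$. Put
\[
d(m,n)=\inf\{\delta(\Ad u\circ\psi_m,\psi_n):u\in M\text{ unitary}\}.
\]
The first paragraph shows that $d(m_k,n_k)\to0$ for any two sequences tending to
infinity. In other words, $d(m,n)\to0$ as $m,n\to\infty$. Choose $n_1<n_2<\dots$ with
$d(n_{k+1},n_k)<2^{-k}$, and then recursively choose unitaries $u_k\in M$ with
\[
\delta(\Ad u_{k+1}\circ\psi_{n_{k+1}},\Ad u_k\circ\psi_{n_k})<2^{-k}.
\]
The maps $\Ad u_k\circ\psi_{n_k}$ converge to a nuclear map $\phi\colon A\to T$. As a
map into $M_\infty$ it equals $\Ad u\circ\mathbf n^\ast\circ\psi$, where $u$ is the class
of $(u_k)$. So $\phi$ is a $\ast$-homomorphism, and $\gen{\phi(I)}=\gen{\Phi(I)}$ by
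\eqref{eq:reindex}. Intersecting with $T$ and using \eqref{eq:cap} gives
$\I(\phi)=\hat\Phi$.
\end{proof}

\section{The ideal related embedding theorem}\label{s:exist}

\begin{theorem}\label{t:exist}
Let $A$ be a separable, exact $C^\ast$-algebra, let $B$ be any $C^\ast$-algebra, and let
$\Phi\colon\I(A)\to\I(B)$ be a $Cu$-morphism. Then there is a nuclear
$\ast$-homomorphism $\phi\colon A\to B\otimes\Ot\otimes\K$ with $\I(\phi)=\hat\Phi$.
\end{theorem}

\begin{remark}
The idea is easiest to see for the classical embedding theorem, where $B=\mathbb C$ and
$\Phi(I)=\mathbb C$ for $I\neq0$. Let $A\subseteq\mathbb B(\Hil)$ be unital. Two
subsequences of a quasicentral approximate unit of $\K(\Hil)$ give $e,f\in T_\infty$
which commute with $A$ and satisfy $ef=f$. For each non-zero $a\in A$, both $ea$ and
$fa$ generate the ideal $T_\infty$. So Proposition \ref{p:compare} moves $e$ underneath
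itself by an element $v$ commuting with $A$. This $v$ is a scaling element, and it
yields a projection $p\in T_\infty$ commuting with $A$ such that $a\mapsto pa$ is an
embedding. For general $\Phi$, only the choice of the representation and of $e$ and $f$
has to change.
\end{remark}

\begin{lemma}\label{l:ef}
In the setting of Theorem \ref{t:exist}, suppose that $A$ is unital and non-zero. Then
there are a unital, nuclear $\ast$-homomorphism $\sigma\colon A\to M$ and positive
contractions $e,f\in T_\infty\cap\sigma(A)'$ such that $ef=f$ and
\begin{equation}\label{eq:sandwich}
e\sigma(I)\subseteq\gen{\Phi(I)}\subseteq\gen{f\sigma(I)},\qquad I\in\I(A).
\end{equation}
\end{lemma}
\begin{proof}
Take $a_i,g_i$ as in Lemma \ref{l:basic}$(ii)$, put $I_i=\overline{Aa_iA}$, and let
$c_i\in B_+$ generate $\Phi(I_i)$.\footnote{Such an element exists even if $B$ is not
separable. By Lemma \ref{l:basic}$(i)$ the ideals generated by $(a_i-1/k)_+$,
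$k\in\mathbb N$, are compactly contained in $I_i$. So each of their images under $\Phi$
lies in a finitely generated subideal of $\Phi(I_i)$. These images have supremum
$\Phi(I_i)$, which is therefore countably generated, and thus generated by one positive
element.} For each finite $F\subseteq\mathbb N$ choose a unital representation $\pi_F$ of
$A$ on a separable, possibly zero, Hilbert space $\Hil_F$ with
\[
\ker\pi_F=\sum_{j\in F}I_j.
\]
Take $\Hil_\emptyset$ infinite dimensional, identify $\Hil$ with $\bigoplus_F\Hil_F$,
and put
\[
\sigma(a)=1\otimes1\otimes\bigoplus_F\pi_F(a)\in M.
\]
As $\pi_\emptyset$ is faithful, $\sigma$ is nuclear by (F1). For
$F\subseteq[n]:=\{1,\dots,n\}$ define
\[
J_{n,F}=\bigcap_{j\in[n]\setminus F}\Phi(I_j),\qquad
D_n=\bigoplus_{F\subseteq[n]}J_{n,F}\otimes1\otimes\K(\Hil_F)\subseteq T,
\]
where an empty intersection is $B$. Then $D_n$ is an ideal in the $C^\ast$-algebra
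$D_n+\sigma(A)$. If $i\leq n$, then for each $F\subseteq[n]$ either $i\in F$ and
$\pi_F(a_i)=0$, or $i\notin F$ and $J_{n,F}\subseteq\Phi(I_i)$. Hence
\begin{equation}\label{eq:upper}
D_n\sigma(a_i)\subseteq\hat\Phi(I_i),\qquad i\leq n.
\end{equation}

In the other direction, we claim that for all $i$ and $n$
\begin{equation}\label{eq:lower}
\Phi(I_i)\subseteq\sum_{F\subseteq[n],\ \pi_F(a_i)\neq0}J_{n,F}.
\end{equation}
Let $P$ be a primitive ideal of $B$ containing the right hand side, and put
$F=\{j\in[n]:\Phi(I_j)\subseteq P\}$. Since $P$ is prime, $J_{n,F}\nsubseteq P$. So this
$F$ does not occur in the sum, which means that $I_i\subseteq\sum_{j\in F}I_j$. Therefore
$\Phi(I_i)\subseteq\sum_{j\in F}\Phi(I_j)\subseteq P$. Every ideal is the intersection of
the primitive ideals containing it, so the claim follows.

A positive element in a finite sum of ideals is a sum of positive elements from those
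ideals. So for given $i$ and $n$ we may write $c_i=\sum_Fb_F$ with $b_F\in(J_{n,F})_+$,
where $F$ runs over the sets in \eqref{eq:lower}. For each such $F$ choose a unit vector
$\xi_F$ in the range of $\pi_F(a_i)$. These vectors are mutually orthogonal, and
$\pi_F(g_i)\xi_F=\xi_F$. Hence
\[
x_{i,n}=\sum_Fb_F^{1/2}\otimes1\otimes\theta_{\xi_F,\zeta}
\]
lies in the span of $D_nT$ and satisfies $x_{i,n}^\ast x_{i,n}=c_i$ and
$\sigma(g_i)x_{i,n}=x_{i,n}$. Let $x_i\in T_\infty$ be the class of the bounded sequence
$(x_{i,n})_n$.

By (F5) choose positive contractions, first $f_n\in D_n$ and then $e_n\in D_n$, which
commute up to $1/n$ with $\sigma(a_1),\dots,\sigma(a_n)$ and satisfy
\[
\|f_nx_{i,n}-x_{i,n}\|<1/n\quad(i\leq n),\qquad\|e_nf_n-f_n\|<1/n.
\]
They define $e,f\in T_\infty$ with $ef=f$ and $fx_i=x_i$ for all $i$. Both commute with
$\sigma(A)$, since the $a_i$ are dense in $A_+$.

Let $I\in\I(A)$ and suppose that $g_i\in I$. Then $I_i\Subset I$ by Lemma
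\ref{l:basic}$(i)$, so $\Phi(I_i)\Subset\Phi(I)$. By \eqref{eq:upper} and Lemma
\ref{l:seq}$(ii)$,
\[
e\sigma(a_i)\in\hat\Phi(I_i)_\infty\subseteq\gen{\Phi(I)}.
\]
We also have
\[
c_i=x_i^\ast f\sigma(g_i)x_i\in\gen{f\sigma(I)}.
\]
The $a_i$ with $g_i\in I$ are dense in $I_+$. As $\Phi$ preserves suprema, the
corresponding $c_i$ generate $\Phi(I)$. This proves \eqref{eq:sandwich}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:exist}]
Suppose first that $A$ is unital and non-zero. Take $\sigma,e,f$ from Lemma \ref{l:ef}
and put $R=M_\infty\cap\sigma(A)'$. By \eqref{eq:sandwich}, Proposition \ref{p:compare}
applies with $\tau=\sigma$ and gives $v\in R$ with
\[
v^\ast v=e,\qquad ev=v.
\]
Choose a Cuntz pair $s_1,s_2\in R$ commuting with $e$, and define
\[
w=s_1v+(1-e)^{1/2},\qquad p=1-ww^\ast.
\]
Since $(1-e)^{1/2}s_1v=s_1(1-e)^{1/2}v=0$, we have $w^\ast w=e+(1-e)=1$. So $p$ is a
projection in $R$, and $\psi=p\sigma(-)p=p\sigma(-)$ is a nuclear $\ast$-homomorphism.
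We show that $\gen{\psi(I)}=\gen{\Phi(I)}$ for every $I\in\I(A)$.

The set $\{y\in R:y\sigma(I)\subseteq\gen{\Phi(I)}\}$ is an ideal of $R$. It contains
$e=v^\ast v$ by \eqref{eq:sandwich}, and hence it contains $v$. Modulo this ideal $w=1$
and $p=0$. Thus $\psi(I)\subseteq\gen{\Phi(I)}$. Conversely,
\[
w^\ast s_2f=v^\ast s_1^\ast s_2f+s_2(1-e)^{1/2}f=0,
\]
so $ps_2f=s_2f$. Hence $s_2^\ast\psi(a)s_2f=f\sigma(a)$ for $a\in A$, and
\eqref{eq:sandwich} gives $\gen{\Phi(I)}\subseteq\gen{\psi(I)}$.

In particular $p=\psi(1)\in\gen{\Phi(A)}\subseteq T_\infty$. Lift $p$ to positive
contractions $p_n\in T$. The nuclear contractions $p_n\sigma(-)p_n\colon A\to T$ induce
$\psi$, so Proposition \ref{p:descent} provides $\phi$.

For general $A$, define $\Phi^\dagger\colon\I(A^\dagger)\to\I(B^\dagger)$ by
$\Phi^\dagger(I)=\Phi(I)$ if $I\subseteq A$, and $\Phi^\dagger(I)=B^\dagger$ otherwise.
This map preserves suprema. It also preserves $\Subset$. Indeed, every ideal is
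compactly contained in $B^\dagger$ by Lemma \ref{l:basic}$(i)$, and compact containment
in $\I(B)$ implies compact containment in $\I(B^\dagger)$, as one sees by intersecting a
directed family with $B$. The unital case gives a nuclear $\ast$-homomorphism
$A^\dagger\to B^\dagger\otimes\Ot\otimes\K$ inducing $\Phi^\dagger$. It maps $A$ into
$\Phi(A)\otimes\Ot\otimes\K$, and its restriction to $A$ is the required map.
\end{proof}

\subsection{Applications}

\begin{proof}[Proof of Theorem \ref{t:A}]
The map is well defined by Lemma \ref{l:basic}$(iii)$ and surjective by Theorem
\ref{t:exist}. If $\phi,\psi\colon A\to T$ are nuclear $\ast$-homomorphisms with
$\I(\phi)=\I(\psi)$, then Theorem \ref{t:unique} gives unitaries $u_n\in M$ with
$u_n\phi(a)u_n^\ast\to\psi(a)$ for all $a\in A$. As $T$ is an ideal in $M$, they act as
unitary multipliers of $T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:B}]
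$(a)$: Let $\Phi\colon\I(A)\to\I(B)$ be an order isomorphism. Suppose that $A$ and $B$
are stable, so that $A\cong A\otimes\Ot\otimes\K$ and $B\cong B\otimes\Ot\otimes\K$. By
Theorem \ref{t:A} there are $\ast$-homomorphisms $A\to B$ and $B\to A$ inducing $\Phi$
and $\Phi^{-1}$, and their compositions are approximately unitarily equivalent to the
identity maps. By (F7) there is an isomorphism $\phi$ with $\I(\phi)=\Phi$, that is,
$\phi(I)=\Phi(I)$ for all $I$.

Suppose that $A$ and $B$ are unital. The stable case gives an isomorphism
$\alpha\colon A\otimes\K\to B\otimes\K$ with $\alpha(I\otimes\K)=\Phi(I)\otimes\K$. Let
$q\in\K$ be a rank one projection. The projections $\alpha(1_A\otimes q)$ and
$1_B\otimes q$ are both full, so they are approximately unitarily equivalent by Theorem
\ref{t:A} with domain $\mathbb C$. Projections at distance less than $1$ are unitarily
equivalent, so after conjugating $\alpha$ by a unitary multiplier we have
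$\alpha(1_A\otimes q)=1_B\otimes q$. This conjugation fixes all ideals. Now $\alpha$
restricts to an isomorphism $A\otimes q\to B\otimes q$ taking each $I\otimes q$ onto
$\Phi(I)\otimes q$.

$(b)$: Ideals correspond to closed subsets of the primitive ideal space, and a primitive
ideal $P$ corresponds to $\overline{\{P\}}$. So a homeomorphism $\Prim A\to\Prim B$
extends to an order isomorphism $\I(A)\to\I(B)$, and $(a)$ applies.
\end{proof}

The embedding theorem for $\mathcal O_\infty$-stable codomains, compare
\cite[Theorem 6.1]{Gab20} and \cite[Theorem 14.1]{Gab24}, follows at once.

\begin{corollary}
Let $A$ be separable and exact, and let $B\cong B\otimes\mathcal O_\infty$. Every
$Cu$-morphism $\I(A)\to\I(B)$ is induced by a nuclear $\ast$-homomorphism $A\to B$ which
factors through $B\otimes\Ot\otimes\K$.
\end{corollary}
\begin{proof}
There is an embedding $\Ot\otimes\K\to\mathcal O_\infty$, see \cite[Section 4.2]{Ror02}.
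By (F2) the resulting map $B\otimes\Ot\otimes\K\to B\otimes\mathcal O_\infty\cong B$
induces an order isomorphism of ideal lattices. Now apply Theorem \ref{t:exist}.
\end{proof}

\begin{remark}
Theorem \ref{t:A} also holds for asymptotic unitary equivalence. Let
$\phi,\psi\colon A\to T$ be nuclear $\ast$-homomorphisms with $\I(\phi)=\I(\psi)$. Use
(F6), and let $s_1^{(n)},s_2^{(n)}\in M$ be the generators of the $n$th tensor factor of
$\Ot$. Left multiplication by the unitary $\sum_js_j^{(n+1)}s_j^{(n)\ast}$ takes the
$n$th pair to the next one. This unitary lies in a copy of $\Ot\otimes\Ot\cong\Ot$,
whose unitary group is connected \cite{Cun81}. So the pairs lie on a continuous,
asymptotically central path of Cuntz pairs in $M$.

Lift $v$ from the proof of Theorem \ref{t:unique} to isometries $v_n\in M$, and replace
$v_n$ by $s_1^{(n)}s_2^{(n+1)}v_n$. Then $v_n^\ast v_{n+1}=0$, and still
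$\sigma(a)v_n-v_n\tau(a)\to0$. Interpolating as in \cite[Theorem 3.22]{Gab20}, the
formula $v_{n+t}=(1-t)^{1/2}v_n+t^{1/2}v_{n+1}$, $t\in[0,1]$, gives a continuous path of
isometries with the same intertwining property. Do the same with $\sigma$ and $\tau$
exchanged. Evaluated along these paths, \eqref{eq:t} and the formula for $u$ give a
continuous path of unitaries with $u_t\phi(a)u_t^\ast\to\psi(a)$ for all $a\in A$.
\end{remark}

\end{document}
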